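\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Elementary approach to homogenization of an elliptic operator periodic in some directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let
\[
A_{\e}=D_{1}g_{1}(x_{1}/\e,x_{2})D_{1}+D_{2}g_{2}(x_{1}/\e,x_{2})D_{2},
\qquad Q^{\e}(\x)=Q(x_{1}/\e,x_{2}),
\]
where $g_1$, $g_2$, $Q$ are bounded, uniformly positive, periodic in $x_1$ and Lipschitz in $x_2$. Bunoiu, Cardone and Suslina proved that $(A_\e+Q^\e)^{-1}$ differs from its homogenized limit by $O(\e)$ in the operator norm in $L_2(\R^2)$. A short self-contained proof of this theorem is given. It consists of one difference quotient estimate, the resolvent identity and one integration by parts. No Floquet--Bloch decomposition, corrector or smoothing operator is used, and the Lipschitz condition on $Q$ is not needed. With one further step, the argument also gives the version of the theorem in arbitrary dimension.
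\end{abstract}

\section{Introduction}

\subsection{Operator error estimates in homogenization}

Homogenization theory replaces an operator with rapidly oscillating coefficients by an effective operator whose coefficients do not oscillate; see the books \cite{BeLP}, \cite{ZhKO}, \cite{T}. The model example is $\mathcal{A}_\e=-\Div g(\x/\e)\nabla$ in $L_2(\R^d)$, where the matrix $g$ is periodic, bounded and positive definite. The effective operator $\mathcal{A}^0$ has constant coefficients, and Birman and Suslina \cite{BSu1} obtained the \textit{operator error estimate}
\begin{equation}
\|(\mathcal{A}_\e+I)^{-1}-(\mathcal{A}^0+I)^{-1}\|_{L_2(\R^d)\to L_2(\R^d)}\le C\e .
\label{1.1}
\end{equation}
Their method is spectral. Another method, due to Zhikov and Pastukhova, adds a corrector to the solution of the effective equation and regularizes it by a shift or by the Steklov smoothing; see the survey \cite{ZhP}. A recent abstract scheme, also based on a corrector and a flux corrector, is given in \cite{DGJ}.

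\subsection{Operators periodic in a part of the variables}

Suslina \cite{Su} proved an analog of (\ref{1.1}) for the operator
\begin{equation}
A_{\e}=D_{1}g_{1}(x_{1}/\e,x_{2})D_{1}+D_{2}g_{2}(x_{1}/\e,x_{2})D_{2}
\label{1.2}
\end{equation}
in a strip with periodic boundary conditions. Bunoiu, Cardone and Suslina \cite[Theorem 1]{BCSu} treated the whole plane, included an oscillating weight $Q^\e$, and showed that
\begin{equation}
\|(A_\e+Q^\e)^{-1}-(A^0+Q^0)^{-1}\|_{L_2(\R^2)\to L_2(\R^2)}\le C\e .
\label{1.3}
\end{equation}
Their proof takes six sections. It goes through the scaling and Gelfand transformations, the threshold approximations of \cite{BSu1} on each line $x_2=\mathrm{const}$, and estimates for the commutators of $D_2$ with a resolvent and with a spectral projection.

Other proofs of such estimates are known. Senik \cite{Se1} studied non-selfadjoint operators with non-diagonal and lower order terms on a cylinder, and noted that his method also applies in the whole space. He keeps the Gelfand transformation, but replaces the perturbation theory by a resolvent identity containing a smoothed corrector. For $Q=1$, estimate (\ref{1.3}) also falls under the results on locally periodic operators obtained by Pastukhova and Tikhomirov \cite{PT} (a detailed proof is given in \cite{P}) and by Senik \cite{Se2}; see \cite{Se3} for the current state of this subject.

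These works cover more general operators than (\ref{1.2}), and they also approximate the gradient of the solution. Their proofs share one scheme. One starts from the $H^2$-estimate for the effective equation, studies the dependence of the cell solutions on the slow variable, constructs a first order approximation, and estimates its discrepancy.

\subsection{Main goal and method}

\textit{The goal of this paper} is to prove (\ref{1.3}) directly, without spectral analysis and without a first order approximation. Of the scheme just described we keep only the computation behind the $H^2$-estimate. We apply it to \textit{both} equations,
\[
(A_\e+Q^\e)u=f,\qquad (A^0+Q^0)v=\psi .
\]
The derivative $\partial_1u$ oscillates rapidly, but the computation shows that $u$, $\partial_2u$ and the flux $g_1^\e\partial_1u$ are bounded in $H^1(\R^2)$ uniformly in $\e$. The resolvent identity can be written in terms of these three functions alone, because
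\begin{equation}
(g_1^0-g_1^\e)\,\partial_1u\,\overline{\partial_1v}
=\Bigl(\frac1{g_1^\e}-\frac1{g_1^0}\Bigr)\,(g_1^\e\partial_1u)\,\overline{(g_1^0\partial_1v)} .
\label{1.4}
\end{equation}
Here $g_1^0$ is the harmonic mean of $g_1$ in $x_1$. Each term of the identity is then a product of two $H^1$-functions and an $\e$-periodic factor with zero mean. Integration by parts in $x_1$ shows that its integral is $O(\e)$.

The ingredients are classical. The use of the normal flux and the tangential derivatives as unknowns underlies the qualitative theory of layered media of Murat and Tartar; see \cite{MT}, \cite{T}. The extra regularity of these quantities is well known for laminates; see Chipot, Kinderlehrer and Vergara Caffarelli \cite{CKV} and Dong \cite{Do}. We obtain it by Nirenberg's difference quotients (cf.\ \cite[Theorem 8.8]{GT}). The inclusion $D_2u\in H^1$ for the fiber operators also occurs in \cite{BCSu}, where it justifies a commutator formula. Our contribution is the observation that these facts, inserted in the resolvent identity, already give (\ref{1.3}). We are not aware of an earlier proof along these lines. No result of the papers cited above is used in the proofs below.

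\subsection{Plan of exposition}

Theorem \ref{th1} is stated in Section \ref{s2}. Section \ref{s3} contains two lemmas, from which the theorem is deduced in Subsection \ref{s41}. The rest of the paper is not needed for Theorem \ref{th1}. In Subsection \ref{s42} we check that the order $\e$ is sharp, and in Section \ref{s5} we prove the multidimensional version, which is stated in \cite{BCSu} without a separate proof.

\subsection{Notation}

We write $\partial_j=\partial/\partial x_j$ and $D_j=-i\partial_j$; derivatives are taken in the sense of distributions. The inner product and the norm in $L_2$, for scalar and vector-valued functions alike, are $(\cdot,\cdot)$ and $\|\cdot\|$. We put $\|y\|_{H^1}^2=\|y\|^2+\|\nabla y\|^2$. For a function $\varphi$ periodic in $x_1$, we put $\varphi^\e(\x)=\varphi(x_1/\e,x_2)$.

\section{Definition of the operators. Main result}\label{s2}

\subsection{Statement of the problem}

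Let $g_1$, $g_2$, $Q$ be real measurable functions on $\R^2$, $1$-periodic in $x_1$, such that almost everywhere
\begin{equation}
0<c_0\le g_j\le c_1,\qquad |\partial_2g_j|\le c_2\quad (j=1,2),\qquad 0<c_3\le Q\le c_4 .
\label{2.1}
\end{equation}
The expression (\ref{1.2}) is understood as the selfadjoint operator $A_\e$ in $L_2(\R^2)$ associated with the form
\[
a_\e[u,v]=(g_1^\e\partial_1u,\partial_1v)+(g_2^\e\partial_2u,\partial_2v),\qquad u,v\in H^1(\R^2).
\]
The effective coefficients are
\begin{equation}
g_1^0(x_2)=\Bigl(\int_0^1\frac{dx_1}{g_1(\x)}\Bigr)^{-1},\qquad
g_2^0(x_2)=\int_0^1g_2(\x)\,dx_1,\qquad
Q^0(x_2)=\int_0^1Q(\x)\,dx_1 .
\label{2.2}
\end{equation}
Replacing $g_j^\e$ by $g_j^0$ in $a_\e$, we get the form $a^0$ and the \textit{effective operator} $A^0$.

The function $1/g_1$ is Lipschitz in $x_2$ with constant $c_2c_0^{-2}$, and hence so is its mean value $1/g_1^0$. Therefore both triples $(g_1^\e,g_2^\e,Q^\e)$ and $(g_1^0,g_2^0,Q^0)$ satisfy (\ref{2.1}) with $c_2$ replaced by $L=c_2(c_1/c_0)^2$.

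\subsection{Main result}

\begin{theorem}\label{th1}
Let $g_1$, $g_2$, $Q$ be $1$-periodic in $x_1$ and satisfy {\rm(\ref{2.1})}. Then
\begin{equation}
\|(A_\e+Q^\e)^{-1}-(A^0+Q^0)^{-1}\|_{L_2(\R^2)\to L_2(\R^2)}\le C\e,\qquad \e>0,
\label{2.3}
\end{equation}
with a constant $C$ determined by $c_0,\dots,c_4$.
\end{theorem}

This contains Theorem 1 of \cite{BCSu}, where in addition $|\partial_2Q|\le c_5$ is assumed and $C$ may depend on $c_5$.

\section{Preliminary estimates}\label{s3}

\subsection{Estimates for the flux and the tangential derivative}

The first lemma requires nothing of the coefficients in the variable $x_1$ beyond measurability. This is why it is uniform in $\e$.

\begin{lemma}\label{lem2}
Let $b_1$, $b_2$, $q$ be measurable functions on $\R^2$ such that $c_0\le b_j\le c_1$, $|\partial_2b_j|\le L$ and $c_3\le q\le c_4$. Let $f\in L_2(\R^2)$, and let $u\in H^1(\R^2)$ be the weak solution of
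\begin{equation}
-\partial_1(b_1\partial_1u)-\partial_2(b_2\partial_2u)+qu=f .
\label{3.1}
\end{equation}
Then each of the functions $u$, $\partial_2u$, $b_1\partial_1u$ belongs to $H^1(\R^2)$ and has $H^1$-norm at most $K\|f\|$, where $K$ depends only on $c_0,c_1,c_3,c_4,L$.
\end{lemma}

\textbf{Proof.} Testing (\ref{3.1}) with $u$ gives $c_0\|\nabla u\|^2+c_3\|u\|^2\le\|f\|\,\|u\|$. Thus, with $F=f-qu$,
\begin{equation}
\|u\|\le c_3^{-1}\|f\|,\qquad \|\nabla u\|\le(c_0c_3)^{-1/2}\|f\|,\qquad \|F\|\le(1+c_4c_3^{-1})\|f\| .
\label{3.2}
\end{equation}

For $h\ne0$, put $\tau_hw(\x)=w(x_1,x_2+h)$ and $\delta_h=h^{-1}(\tau_h-I)$. Then $\delta_h^*=-\delta_{-h}$. By the Plancherel theorem, $\sup_h\|\delta_hw\|=\|\partial_2w\|$ for every $w\in L_2$, the two sides being finite or infinite together. Let $b=\operatorname{diag}(b_1,b_2)$, so that $(b\nabla u,\nabla\eta)=(F,\eta)$ for all $\eta\in H^1(\R^2)$. Take $\eta=-\delta_{-h}\delta_hu$. Since $\delta_h(b\nabla u)=(\tau_hb)\nabla\delta_hu+(\delta_hb)\nabla u$, we get
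\begin{align*}
c_0\|\nabla\delta_hu\|^2\le((\tau_hb)\nabla\delta_hu,\nabla\delta_hu)
&=-(F,\delta_{-h}\delta_hu)-((\delta_hb)\nabla u,\nabla\delta_hu)\\
&\le(\|F\|+L\|\nabla u\|)\,\|\nabla\delta_hu\| .
\end{align*}
As $h$ is arbitrary, $\partial_2u\in H^1(\R^2)$ and
\begin{equation}
\|\nabla\partial_2u\|\le c_0^{-1}(\|F\|+L\|\nabla u\|).
\label{3.3}
\end{equation}

Finally, the product rule and equation (\ref{3.1}) give
\begin{equation}
\partial_2(b_j\partial_ju)=(\partial_2b_j)\partial_ju+b_j\partial_j\partial_2u\quad(j=1,2),
\qquad
\partial_1(b_1\partial_1u)=-F-\partial_2(b_2\partial_2u).
\label{3.4}
\end{equation}
By (\ref{3.2}) and (\ref{3.3}), the $L_2$-norms of these functions are bounded by a constant times $\|f\|$. Both derivatives of $b_1\partial_1u$ are among them. $\blacksquare$

\subsection{Estimate for an oscillating factor with zero mean}

\begin{lemma}\label{lem3}
Let $\varphi\in L_\infty(\R^2)$ be $1$-periodic in $x_1$, and let $\int_0^1\varphi(\x)\,dx_1=0$ for a.~e.\ $x_2$. Then
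\[
|(\varphi^\e y,z)|\le\e\|\varphi\|_{L_\infty}\|y\|_{H^1}\|z\|_{H^1},\qquad y,z\in H^1(\R^2),\quad \e>0.
\]
\end{lemma}

\textbf{Proof.} The primitive $\Theta(\x)=\int_0^{x_1}\varphi(t,x_2)\,dt$ is $1$-periodic in $x_1$, so $|\Theta|\le\|\varphi\|_{L_\infty}$. Since $\varphi^\e=\e\,\partial_1(\Theta^\e)$, we have
\[
(\varphi^\e y,z)=-\e(\Theta^\e\partial_1y,z)-\e(\Theta^\e y,\partial_1z)
\]
for $y,z\in C_0^\infty(\R^2)$, and by density for $y,z\in H^1(\R^2)$. The Cauchy inequality finishes the proof. $\blacksquare$

\section{Proof of Theorem \ref{th1}}\label{s4}

\subsection{Representation for the difference of the resolvents}\label{s41}

Let $\mathcal{R}_\e=(A_\e+Q^\e)^{-1}-(A^0+Q^0)^{-1}$. Given $f,\psi\in L_2(\R^2)$, put
\[
u=(A_\e+Q^\e)^{-1}f,\qquad v=(A^0+Q^0)^{-1}\psi .
\]
We test the equation for $v$ with $u$, and the equation for $u$ with $v$. Since $A^0+Q^0$ is selfadjoint,
\begin{equation}
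(\mathcal{R}_\e f,\psi)=(u,\psi)-(f,v)=a^0[u,v]-a_\e[u,v]+((Q^0-Q^\e)u,v).
\label{4.1}
\end{equation}
By the pointwise identity (\ref{1.4}), this is the same as
\begin{equation}
(\mathcal{R}_\e f,\psi)=(\varphi_1^\e\,g_1^\e\partial_1u,\;g_1^0\partial_1v)
+(\varphi_2^\e\,\partial_2u,\;\partial_2v)+(\varphi_3^\e\,u,\;v),
\label{4.2}
\end{equation}
where
\[
\varphi_1=\frac1{g_1}-\frac1{g_1^0},\qquad \varphi_2=g_2^0-g_2,\qquad \varphi_3=Q^0-Q .
\]
Formulas (\ref{2.2}) say exactly that $\varphi_1$, $\varphi_2$, $\varphi_3$ have zero mean in $x_1$. Their moduli do not exceed $c_0^{-1}$, $c_1$, $c_4$, respectively. By Lemma \ref{lem2}, the $H^1$-norms of $g_1^\e\partial_1u$, $\partial_2u$, $u$ are at most $K\|f\|$, and those of $g_1^0\partial_1v$, $\partial_2v$, $v$ are at most $K\|\psi\|$. Applying Lemma \ref{lem3} to each term in (\ref{4.2}), we obtain
\[
|(\mathcal{R}_\e f,\psi)|\le(c_0^{-1}+c_1+c_4)K^2\,\e\,\|f\|\,\|\psi\| .
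\]
\textit{Theorem {\rm\ref{th1}} is proved}, with $C=(c_0^{-1}+c_1+c_4)K^2$. $\blacksquare$

\subsection{Sharpness of the order}\label{s42}

The same two lemmas show that $C\e$ in (\ref{2.3}) cannot be replaced by $o(\e)$. Take $\varphi(\x)=\cos2\pi x_1$, $g_1=(2+\varphi)^{-1}$ and $g_2=Q=1$. Fix a nonzero $v\in C_0^\infty(\R^2)$, and put $\zeta=\partial_1v\ne0$, $f=(A^0+I)v$ and $u=(A_\e+I)^{-1}f$. Then $u-v=\mathcal{R}_\e f$. The flux $p=g_1^\e\partial_1u$ is bounded in $H^1$ uniformly in $\e$, and
\[
\partial_1(u-v)=(2+\varphi^\e)p-\zeta .
\]
Pairing this with $\zeta$ and using (\ref{2.3}) and Lemma \ref{lem3}, we find $2(p,\zeta)=\|\zeta\|^2+O(\e)$. Now pair it with $\varphi^\e\zeta$. The mean value of $(2+\varphi)\varphi$ is $1/2$, so Lemma \ref{lem3} gives
\[
-(u-v,\partial_1(\varphi^\e\zeta))=\tfrac12(p,\zeta)+O(\e)=\tfrac14\|\zeta\|^2+O(\e).
\]
Since $\|\partial_1(\varphi^\e\zeta)\|=O(\e^{-1})$, there is $c>0$ such that $\|\mathcal{R}_\e f\|\ge c\e$ for all small $\e$.

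\section{The case of arbitrary dimension}\label{s5}

\subsection{Generalization of Theorem \ref{th1}}

Let $\x=(\x',\x'')\in\R^{d_1}\times\R^{d_2}=\R^d$. Primes on $\nabla$ and $\Div$ indicate the group of variables. Let $\Gamma\subset\R^{d_1}$ be a lattice, let $\M$ be the mean value in $\x'$ over its cell, and let $2r$ be the least length of a nonzero vector of the dual lattice $\widetilde\Gamma$. In this section ``periodic'' means $\Gamma$-periodic in $\x'$, and $\varphi^\e(\x)=\varphi(\x'/\e,\x'')$.

Let $g_j$, $j=1,2$, be periodic measurable Hermitian $(d_j\times d_j)$-matrices, and let $Q$ be a periodic measurable function, such that
\begin{equation}
c_0\mathbf{1}\le g_j\le c_1\mathbf{1},\qquad
|g_j(\x',\x''+\mathbf{h})-g_j(\x',\x'')|\le c_2|\mathbf{h}|,\qquad
c_3\le Q\le c_4,
\label{5.1}
\end{equation}
where $c_0,c_3>0$. The operators
\[
A_\e=-\Div'g_1^\e\nabla'-\Div''g_2^\e\nabla'',\qquad
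A^0=-\Div'g_1^0\nabla'-\Div''g_2^0\nabla''
\]
are defined by their forms on $H^1(\R^d)$. Here $g_2^0=\M g_2$, $Q^0=\M Q$, and
\begin{equation}
g_1^0\mathbf{e}_k=\M\bigl(g_1(\nabla'\Phi_k+\mathbf{e}_k)\bigr),\qquad
\Div'g_1(\nabla'\Phi_k+\mathbf{e}_k)=0,\qquad k=1,\dots,d_1.
\label{5.2}
\end{equation}
The vectors $\mathbf{e}_k$ form the standard basis, and $\Phi_k(\cdot,\x'')\in H^1_{\rm loc}(\R^{d_1})$ is the periodic solution with $\M\Phi_k=0$.

\begin{theorem}\label{th4}
Under conditions {\rm(\ref{5.1})},
\[
\|(A_\e+Q^\e)^{-1}-(A^0+Q^0)^{-1}\|_{L_2(\R^d)\to L_2(\R^d)}\le C\e,\qquad\e>0,
\]
with a constant $C$ determined by $c_0,\dots,c_4$, $r$ and the dimensions.
\end{theorem}

Below, $C$ stands for various constants of this kind. We first recall the standard properties of $g_1^0$. The cell problem in (\ref{5.2}) is the Euler equation for the minimum in
\[
\langle g_1^0\xi,\xi\rangle=\min_{\Psi\ \mathrm{periodic}}
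\M\langle g_1(\nabla'\Psi+\xi),\nabla'\Psi+\xi\rangle,\qquad\xi\in\mathbb{C}^{d_1}.
\]
Comparing with $\Psi=0$ and using $\M|\nabla'\Psi+\xi|^2=\M|\nabla'\Psi|^2+|\xi|^2$, we get $c_0\mathbf{1}\le g_1^0\le c_1\mathbf{1}$ and $\M|\nabla'\Phi_k|^2\le c_1/c_0$. Then $\M|\Phi_k|^2\le C$ by the Poincar\'e inequality. By the same minimum formula, the inequality $g_1(\cdot,\x''+\mathbf{h})\le(1+c_2c_0^{-1}|\mathbf{h}|)\,g_1(\cdot,\x'')$ carries over to $g_1^0$. Hence $g_1^0$ is Lipschitz with constant $c_1c_2/c_0$.

\subsection{Estimates in a fixed layer}

For $d_1>1$ we need a substitute for (\ref{1.4}). It involves the functions $\Phi_k$, but only for fixed $\x''$, so they are never differentiated in the slow variable. In this subsection $\x''$ is fixed, all functions are defined on $\R^{d_1}$, and the primes are omitted.

Let $\Pi_\e$ be the orthogonal projection of $L_2(\R^{d_1})$ onto the functions whose Fourier transforms vanish for $|\xi|\ge r/\e$. A smoothing of this type is used in \cite{BSu2}. By the Plancherel theorem,
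\begin{equation}
\|(I-\Pi_\e)y\|\le\e r^{-1}\|\nabla y\|,\qquad y\in H^1 .
\label{5.3}
\end{equation}

\begin{lemma}\label{lem5}
Let $\varphi\in L_{2,\rm loc}$ be periodic, let $m=(\M|\varphi|^2)^{1/2}$, and let $w=\Pi_\e w$. Then $\|\varphi^\e w\|=m\|w\|$. If $\M\varphi=0$, then
\begin{equation}
|(y,\varphi^\e w)|\le\e r^{-1}m\,\|\nabla y\|\,\|w\|,\qquad y\in H^1 .
\label{5.4}
\end{equation}
If, moreover, $\varphi$ is bounded, then
\begin{equation}
|(y,\varphi^\e z)|\le\e r^{-1}\|\varphi\|_{L_\infty}\|y\|_{H^1}\|z\|_{H^1},\qquad y,z\in H^1 .
\label{5.5}
\end{equation}
\end{lemma}

\textbf{Proof.} The function $w$ is bounded, so the Fourier series of $\varphi$ gives
\[
\varphi^\e w=\sum_{\gamma\in\widetilde\Gamma}\widehat\varphi_\gamma\,e^{i\gamma\cdot\x/\e}\,w
\]
in $L_{2,\rm loc}$. The Fourier transforms of the terms vanish outside the pairwise disjoint balls $|\xi-\gamma/\e|<r/\e$. The terms are therefore orthogonal, the series converges in $L_2$, and $\|\varphi^\e w\|=m\|w\|$. If $\widehat\varphi_0=0$, then $\Pi_\e(\varphi^\e w)=0$, and (\ref{5.4}) follows from (\ref{5.3}). To get (\ref{5.5}), apply (\ref{5.4}) to $w=\Pi_\e z$ and estimate $z-w$ by (\ref{5.3}). $\blacksquare$

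\medskip
The next lemma is a quantitative form of Tartar's method of oscillating test functions \cite{MT}.

\begin{lemma}\label{lem6}
Let $u\in H^1$, $G=-\Div g_1^\e\nabla u\in L_2$ and $v\in H^2$. Then
\begin{equation}
|((g_1^\e-g_1^0)\nabla u,\nabla v)|\le C\e\,(\|\nabla u\|+\|G\|)\,\|v\|_{H^2}.
\label{5.6}
\end{equation}
\end{lemma}

\textbf{Proof.} Let $w=\Pi_\e v$. By (\ref{5.3}), $\|\nabla(v-w)\|\le C\e\|v\|_{H^2}$, so we may replace $v$ by $w$ on the left of (\ref{5.6}). Put
\[
w_k=\partial_kw,\qquad
\eta=\e\sum_k\Phi_k^\e w_k,\qquad
\mathbf{p}_k=g_1(\nabla\Phi_k+\mathbf{e}_k)-g_1^0\mathbf{e}_k .
\]
By Lemma \ref{lem5}, $\eta\in H^1$ and $\|\eta\|\le C\e\|\nabla v\|$. Also $\M|\mathbf{p}_k|^2\le C$, and (\ref{5.2}) gives $\M\mathbf{p}_k=0$ and $\Div\mathbf{p}_k=0$. Hence both $\mathbf{p}_k^\e w_k$ and $\Div(\mathbf{p}_k^\e w_k)=\mathbf{p}_k^\e\cdot\nabla w_k$ belong to $L_2$. The product rule for $\nabla\eta$ yields
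\[
(g_1^\e-g_1^0)\nabla w=\sum_k\mathbf{p}_k^\e w_k-g_1^\e\nabla\eta+\e g_1^\e\sum_k\Phi_k^\e\nabla w_k .
\]
Pairing with $\nabla u$ and integrating by parts in the first two terms, we get
\[
((g_1^\e-g_1^0)\nabla u,\nabla w)
=-\sum_k(u,\mathbf{p}_k^\e\cdot\nabla w_k)-(G,\eta)+\e\sum_k(g_1^\e\nabla u,\Phi_k^\e\nabla w_k).
\]
The middle term is at most $C\e\|G\|\,\|\nabla v\|$ in modulus. The other two are at most $C\e\|\nabla u\|\,\|v\|_{H^2}$, by (\ref{5.4}) and by the first assertion of Lemma \ref{lem5}, respectively. $\blacksquare$

\subsection{Proof of Theorem \ref{th4}}

Define $\mathcal{R}_\e$, $u$, $v$ as in Subsection \ref{s41}. The proof of (\ref{3.2}) and (\ref{3.3}) works unchanged in $\R^d$, for any Hermitian matrix $b$ with $c_0\mathbf{1}\le b\le c_1\mathbf{1}$ and for any coordinate in which $b$ is Lipschitz. The effective coefficients are Lipschitz in all coordinates, and the matrices $g_j^\e$ are Lipschitz in $\x''$ uniformly in $\e$. Therefore
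\begin{equation}
\|v\|_{H^2(\R^d)}\le C\|\psi\|,\qquad
\|u\|_{H^1(\R^d)}+\|\nabla''u\|_{H^1(\R^d)}+\|G\|\le C\|f\|,
\label{5.7}
\end{equation}
where $G=-\Div'g_1^\e\nabla'u=f-Q^\e u+\Div''g_2^\e\nabla''u$ is estimated as in (\ref{3.4}). Identity (\ref{4.1}) now reads
\[
(\mathcal{R}_\e f,\psi)=((g_1^0-g_1^\e)\nabla'u,\nabla'v)
+(\nabla''u,(g_2^0-g_2^\e)\nabla''v)+(u,(Q^0-Q^\e)v).
\]

For a.~e.\ $\x''$, the sections of $u$, $\nabla''u$, $\nabla''v$ belong to $H^1(\R^{d_1})$, the section of $v$ belongs to $H^2(\R^{d_1})$, and the relation $G=-\Div'g_1^\e\nabla'u$ holds in $\R^{d_1}$. To see the last point, test this relation with products $\eta(\x')\chi(\x'')$, where $\eta$ runs through a countable dense subset of $H^1(\R^{d_1})$. For such $\x''$ we estimate the integral over $\x'$ in the first term by (\ref{5.6}), and in the other two terms by (\ref{5.5}), entry by entry. Integration over $\x''$, the Cauchy inequality and (\ref{5.7}) give $|(\mathcal{R}_\e f,\psi)|\le C\e\|f\|\,\|\psi\|$. $\blacksquare$

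\end{document}
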